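\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\dL}{\partial_Y^L}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dis}{Dis}

\begin{document}

\title[MHD Couette flow with vertical dissipation]{A Short Proof of Nonlinear Stability for Two-Dimensional MHD Couette Flow with Vertical Dissipation}
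\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, Wu and Zhai proved that Couette flow in a strong horizontal magnetic field $(\beta,0)^{\rm T}$ is stable for the MHD equations on $\T\times\R$ with only vertical viscosity $\nu$ and vertical magnetic diffusivity $\mu$, under $H^N$ perturbations of size $\min\{\mu,\nu\}^{1/2}$. We give a short, self-contained proof of this theorem, including enhanced dissipation and inviscid damping. The energy is defined by a single bounded matrix multiplier, which equals the identity at zero vertical frequency. This normalization converts the troublesome horizontal derivative into a vertical one. The whole nonlinear estimate then follows from two integrations by parts and the classical $H^N$ product and transport inequalities, with no echo weight, no commutator with the multiplier and no splitting into frequency regions. The argument applies to every $N>2$ and, when $\mu=\nu$, to every $|\beta|>1/2$.

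\medskip
\noindent\textsc{Keywords.} Couette flow; MHD equations; vertical dissipation; stability threshold

\noindent\textsc{AMS subject classifications.} 35Q35, 76E25, 76W05
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and recent studies}
This paper concerns the magnetohydrodynamic (MHD) equations with vertical dissipation,
\begin{equation*}
\left\{\begin{aligned}
&\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v+\nabla\Pi=\nu\partial_y^2\mathbf v+\mathbf H\cdot\nabla\mathbf H,\\
&\partial_t\mathbf H+\mathbf v\cdot\nabla\mathbf H=\mu\partial_y^2\mathbf H+\mathbf H\cdot\nabla\mathbf v,\\
&\dv\mathbf v=\dv\mathbf H=0,
\end{aligned}\right.
\end{equation*}
for $(x,y)\in\T\times\R$, where $\T=\R/2\pi\Z$. Write the velocity as $\mathbf v=(y,0)^{\rm T}+\bu$ and the magnetic field as $\mathbf H=(\beta,0)^{\rm T}+\bb$, with $\beta\ne0$. With $\mathbf e_1=(1,0)^{\rm T}$, the perturbation solves
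\begin{equation}\label{main}
\left\{\begin{aligned}
&(\partial_t+y\partial_x)\bu+u^2\mathbf e_1-\beta\partial_x\bb-\nu\partial_y^2\bu+\nabla P=\bb\cdot\nabla\bb-\bu\cdot\nabla\bu,\\
&(\partial_t+y\partial_x)\bb-b^2\mathbf e_1-\beta\partial_x\bu-\mu\partial_y^2\bb=\bb\cdot\nabla\bu-\bu\cdot\nabla\bb,\\
&\nabla P=\nabla(-\Delta)^{-1}\dv\bigl(2u^2\mathbf e_1+\bu\cdot\nabla\bu-\bb\cdot\nabla\bb\bigr),\\
&\dv\bu=\dv\bb=0,\qquad(\bu,\bb)|_{t=0}=(\bu_{\rm in},\bb_{\rm in}).
\end{aligned}\right.
\end{equation}
Superscripts on vector fields denote components. Throughout, $\kappa:=\min\{\mu,\nu\}$.

The threshold problem asks for exponents $\gamma$ such that data of size $\kappa^\gamma$ give stable solutions \cite{BGM}. For the two-dimensional Navier--Stokes equations in Sobolev spaces, $\gamma=1/2$ was obtained in \cite{BVW} and, at higher regularity, $\gamma=1/3$ in \cite{MZ}. For MHD on $\T\times\R$, the results nearest to ours fall into two groups.

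\begin{itemize}
\item \textbf{Full dissipation.} Under various conditions on $(\beta,\mu,\nu)$, Chen and Zi \cite{CZ} reached $\gamma=5/6+$, Dolce \cite{D} reached $2/3$, Jin, Ren and Wei \cite{JRW} and Wang and Zhang \cite{WZ} reached $1/2$, and Knobel \cite{K} reached $1/3$ up to a logarithm. Wu, Yu and Zhu \cite{WYZ} removed the logarithm for $N>10$ and $|\beta|\ge(\mu+\nu)/(3\sqrt{\mu\nu})$.

\smallskip
\item \textbf{Partial dissipation.} Knobel and Zillinger \cite{KZ} treated full viscosity with horizontal resistivity. For purely vertical dissipation, Deng, Wu and Zhang \cite{DWZ} developed a multiplier method for the Boussinesq system, and Liang, Wu and Zhai \cite{LWZ} proved stability for \eqref{main} with $\gamma=1/2$. The introduction of \cite{LWZ2} also reports an approach by Li, Wu, Wu and Xu through the magnetic potential, which we have not been able to consult.
\end{itemize}

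Without horizontal diffusion, the terms $u^1\partial_x$ and $b^1\partial_x$ threaten to lose a derivative in a weighted energy estimate. In \cite{LWZ} the derivative is recovered by commuting the weight with the transport. The weight there combines three multipliers, one of them designed for echoes, with a cutoff at $|k|\approx\kappa^{-1/2}$, and the commutators are estimated region by region in frequency. Our purpose is to prove the same theorem without these tools.

\subsection{Main results}
Let $f_0$ be the $x$-average of $f$, let $f_{\ne}=f-f_0$, and put
\[
\Lambda_t^2=1-\partial_x^2-(\partial_y+t\partial_x)^2.
\]
We begin with the linear theorem of \cite{LWZ}, which takes only a few lines once the notation is in place. For $\mu=\nu=0$, the linearized equations for $\omega=\partial_xu^2-\partial_yu^1$ and $j=\partial_xb^2-\partial_yb^1$ are
\begin{equation}\label{linear}
(\partial_t+y\partial_x)\omega=\beta\partial_xj,\qquad
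(\partial_t+y\partial_x)j=\beta\partial_x\omega-2\partial_x\partial_y\Delta^{-1}j.
\end{equation}

\begin{theorem}[Linear growth and inviscid damping]\label{thm1}
Let $|\beta|>1/2$ and $(\omega_{\rm in},j_{\rm in})\in L^2$. With constants depending only on $\beta$, the solution of \eqref{linear} satisfies, for $t\ge0$,
\begin{gather*}
\jb t\|\partial_x^2(-\Delta)^{-1}(\omega_{\rm in},j_{\rm in})_{\ne}\|_{L^2}
\lesssim\|(\omega,j)_{\ne}(t)\|_{L^2}
\lesssim\jb t\|(\omega_{\rm in},j_{\rm in})_{\ne}\|_{L^2},\\
\|(u^1,b^1)_{\ne}(t)\|_{L^2}+\jb t\|(u^2,b^2)_{\ne}(t)\|_{L^2}
\lesssim\|(\omega_{\rm in},j_{\rm in})_{\ne}\|_{L^2}.
\end{gather*}
\end{theorem}

The main theorem is the following.

\begin{theorem}[Nonlinear stability]\label{thm2}
Given $N>2$, $\theta\in(0,1)$ and $\lambda>0$, there are $\varepsilon_0,C>0$, depending only on these three numbers, with the following property. Suppose that $\mu,\nu\in(0,1]$ and
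\begin{equation}\label{beta}
\frac{\mu+\nu}{4|\beta|\sqrt{\mu\nu}}\le1-\theta,
\end{equation}
and that the divergence-free data satisfy
\[
\varepsilon:=\|(\bu_{\rm in},\bb_{\rm in})\|_{H^N}\le\varepsilon_0\kappa^{1/2}.
\]
Then \eqref{main} has a unique solution $(\bu,\bb)\in C([0,\infty);H^N)$. It satisfies $\partial_y(\bu,\bb)\in L^2_{\rm loc}([0,\infty);H^N)$ and, for all $t\ge0$,
\begin{align}
\|\Lambda_t^N(\bu,\bb)(t)\|_{L^2}&\le C\varepsilon,\label{bound}\\
\|(u^1,b^1)_{\ne}(t)\|_{L^2}+\jb t\|(u^2,b^2)_{\ne}(t)\|_{L^2}&\le C\varepsilon e^{-\lambda\kappa^{1/3}t},\label{damping}\\
\|\Lambda_t^N(\bu,\bb)_{\ne}(t)\|_{L^2}&\le C\varepsilon e^{-\lambda\kappa^{1/3}t}.\label{enhanced}
\end{align}
\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{LWZ} has these conclusions with $\lambda=1/64$, under the hypotheses
\[
N\ge4,\qquad|\beta|>7\pi+1,\qquad\frac{6(\mu+\nu)}{|\beta|\sqrt{\mu\nu}}\le1-6\vartheta,\qquad 0<\vartheta<\frac16.
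\]
These make the left side of \eqref{beta} smaller than $1/24$. That theorem is therefore contained in the case $\theta=1/2$, $\lambda=1/64$ of Theorem \ref{thm2}, with constants depending on $N$ alone.
\end{remark}

\begin{remark}
When $\mu=\nu$, condition \eqref{beta} holds for some $\theta$ exactly when $|\beta|>1/2$. For equal diffusivities this answers the question in \cite[Remark 1.4]{LWZ} of lowering the field strength to that of the linear theory. We do not improve the exponent $1/2$, nor claim that it is optimal.
\end{remark}

\subsection{Strategy of the proof of Theorem \ref{thm2}}
Write $w=(\bu,\bb)$, $w^1=(u^1,b^1)$ and $w^2=(u^2,b^2)$. In this subsection, norms and inner products are those of $H^N$ along the shear, with an exponential weight on the nonzero modes.

\medskip\noindent\textbf{The multiplier.}
The energy is $(\sS w,w)$, where $\sS$ is a bounded positive matrix multiplier. Along the linear flow it dissipates
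\[
\|w^2\|^2+\kappa\|\partial_yw\|^2.
\]
The ingredients of $\sS$ are known. The scalar amplitudes and their symmetrizer come from Dolce \cite{D} and Knobel and Zillinger \cite{KZ}. We use them in the form of \cite[Section 3]{LWZ}, and our proof of Theorem \ref{thm1} condenses the one given there. The two arctangent weights go back to Zillinger \cite{Z} and to Bedrossian, Germain and Masmoudi \cite{BGM}; see also \cite{BVW,D}.

\medskip\noindent\textbf{The nonlinear estimate.}
To close at size $\kappa^{1/2}$, it suffices to bound the cubic terms by
\[
\|w\|\,\|w^2\|\,\bigl(\|\partial_yw\|+\|w^2\|\bigr).
\]
For $w^2\partial_yw$ this is just the product inequality, so no echo weight is needed. For $w^1\partial_xw^1$ we use $\partial_xw^1=-\partial_yw^2$, a familiar device for anisotropic viscosity \cite{CDGG}, and integrate by parts. Only the pairing of $w^1\partial_xw^2$ with $\sS w^2$ remains. We split
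\[
\sS w^2=w^2+(\sS-\sI)w^2.
\]
The first part contains no multiplier and is covered by the usual transport inequality. For the second, we normalize $\sS$ to equal the identity $\sI$ when the vertical frequency vanishes, and this gives
\[
\|\partial_x(\sS-\sI)w\|\lesssim\|\partial_yw\|.
\]
After one integration by parts, the horizontal derivative is thus paid for by the vertical diffusion. The cross terms of the energy are part of $\sS$ and need no separate treatment.

Weights that vanish at zero vertical frequency already occur in \cite{LWZ}. The contribution of this paper is the splitting above, which uses such a normalization to avoid all commutators with the multiplier.

\subsection{Organization of the paper}
Section \ref{sec2} constructs $\sS$ and proves two classical Sobolev inequalities. Section \ref{sec3} reduces the system to an equation for two scalar amplitudes and proves Theorem \ref{thm1}. Section \ref{sec4} proves Theorem \ref{thm2}, including existence and uniqueness. No result of the papers cited above is used in the proofs.

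\subsection*{Notation}
We write $\jb z=(1+|z|^2)^{1/2}$. Implicit constants depend only on $N,\theta,\lambda$, and a dot over a symbol denotes $\partial_t$. For matrices, $|\cdot|$ is the operator norm, and inequalities are those of Hermitian forms.

From now on we work in the coordinates $X=x-ty$, $Y=y$. The operators $\partial_t+y\partial_x$, $\nabla$ and $\Lambda_t$ become
\[
\partial_t,\qquad\nabla_L=(\partial_X,\dL):=(\partial_X,\partial_Y-t\partial_X),\qquad\Lambda=(1-\partial_X^2-\partial_Y^2)^{1/2}.
\]
The Fourier transform in $(X,Y)$ is unitary, its variable is $p=(k,\eta)\in\Z\times\R$, and $\int dp$ means $\sum_k\int d\eta$. Put
\[
\xi=\eta-kt,\qquad s=\xi/k\quad(k\ne0),\qquad h=\kappa^{1/3}.
\]
Thus $\dL$ has symbol $i\xi$, and $\dot s=-1$. We use the weighted inner product and norm
\[
(f,g)_t=\operatorname{Re}\int\rho^2\,\widehat f\cdot\overline{\widehat g}\,dp,\qquad
\|f\|_t^2=(f,f)_t,\qquad
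\rho(t,p)=e^{\lambda ht\mathbf 1_{k\ne0}}\jb p^N.
\]
Both $\partial_X$ and $\dL$ are skew-adjoint for this inner product, and
\begin{equation}\label{norm}
\|f\|_t^2=\|f_0\|_{H^N}^2+e^{2\lambda ht}\|f_{\ne}\|_{H^N}^2.
\end{equation}

\section{Preliminary lemmas}\label{sec2}

Fix $K=(3+16\lambda^2)/\theta^2$. For $k\ne0$ define
\[
\tau=(\tau_1,\tau_2)=\frac{(-s,1)}{\jb s},\qquad
a=\frac{s}{1+s^2},\qquad c=\frac a{\beta k},\qquad
m=e^{K(\arctan s+\arctan(hs))}.
\]
For $k=0$ take $\tau=(1,0)$, $a=c=0$ and $m=1$. In both cases $\tau$ is a unit vector orthogonal to $(k,\xi)$, and $a=-\tau_1\tau_2$. Set
\[
\sL=\begin{pmatrix}a&i\beta k\\ i\beta k&-a\end{pmatrix},\qquad
\sD=\begin{pmatrix}\nu&0\\0&\mu\end{pmatrix},\qquad
\sH=\begin{pmatrix}1&ic\\-ic&1\end{pmatrix},\qquad
\sS=m\sH.
\]
We shall see in Section \ref{sec3} that $\sL-\xi^2\sD$ generates the linear flow.

\begin{lemma}[The symmetrizer]\label{lemH}
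If $1/(2|\beta|)\le1-\theta$, then
\begin{equation}\label{H}
\theta\sI\le\sH\le2\sI,\qquad\sH\sL+\sL^*\sH=0,\qquad|\dot\sH|\le2\tau_2^2.
\end{equation}
If \eqref{beta} holds, then so does \eqref{H}, and moreover $\sH\sD+\sD\sH\ge2\theta\kappa\sI$.
\end{lemma}

\begin{proof}
For $k=0$ we have $\sH=\sI$ and $\sL=0$, so let $k\ne0$. The eigenvalues of $\sH$ are $1\pm c$, and $|c|\le1/(2|\beta|)$. Since $c\beta k=a$,
\[
\sH\sL=i(\beta k-ac)\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
|\dot\sH|=|\dot c|=\frac{|1-s^2|}{|\beta k|(1+s^2)^2}\le\frac2{1+s^2}.
\]
This gives \eqref{H}. Condition \eqref{beta} implies $1/(2|\beta|)\le1-\theta$, because $\mu+\nu\ge2\sqrt{\mu\nu}$. It also implies that the eigenvalues $2\pm c(\mu+\nu)/\sqrt{\mu\nu}$ of $\sD^{-1/2}(\sH\sD+\sD\sH)\sD^{-1/2}$ are at least $2\theta$. Hence $\sH\sD+\sD\sH\ge2\theta\sD\ge2\theta\kappa\sI$.
\end{proof}

\begin{lemma}[The multiplier]\label{lemS}
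Assume \eqref{beta} and let $c_0=\theta e^{-\pi K}$. Then
\begin{gather}
c_0\sI\le\sS\le2e^{\pi K}\sI,\qquad |k|\,|\sS-\sI|\lesssim|\xi|,\label{S1}\\
\dot\sS+(\sS\sL+\sL^*\sS)-\xi^2(\sS\sD+\sD\sS)+2\lambda h\mathbf 1_{k\ne0}\sS\le-c_0(\tau_2^2+\kappa\xi^2)\sI.\label{S2}
\end{gather}
\end{lemma}

\begin{proof}
For $k=0$ we have $\sS=\sI$ and $\tau_2=0$, and the left side of \eqref{S2} is $-2\xi^2\sD$, so all claims hold. Let $k\ne0$. The first part of \eqref{S1} follows from \eqref{H} and $e^{-\pi K}\le m\le e^{\pi K}$. As a function of $s$, the factor $m$ equals $1$ at $s=0$, and its derivative is at most $2Ke^{\pi K}$ because $h\le1$. Also $|c|\le2|s|$. Therefore
\[
|\sS-\sI|\le2|m-1|+|c|\lesssim|s|=|\xi|/|k|.
\]

Put $r=1+h^2s^2$, so that $\dot m=-K(\tau_2^2+h/r)m$. By Lemma \ref{lemH}, the left side of \eqref{S2} is at most
\[
-m\Bigl[(K\theta-2)\tau_2^2+\theta\kappa\xi^2+\theta\Bigl(\frac{Kh}r+\kappa\xi^2\Bigr)-4\lambda h\Bigr]\sI.
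\]
Here $K\theta-2\ge1$. Since $\kappa\xi^2\ge h^3s^2=h(r-1)$, we also have
\[
\frac{Kh}r+\kappa\xi^2\ge h\Bigl(\frac Kr+r-1\Bigr)\ge h(2\sqrt K-1)\ge h\sqrt K\ge\frac{4\lambda h}\theta.
\]
The bracket is thus at least $\theta(\tau_2^2+\kappa\xi^2)$, and \eqref{S2} follows.
\end{proof}

The last lemma consists of the algebra property of $H^N$ and an elementary case of the Kato--Ponce estimate \cite{KP}. It does not involve $\sS$. For $1\le R\le\infty$, let $\Theta_R$ be the multiplier with symbol $\min\{\jb p^N,R\}$, so that $\Theta_\infty=\Lambda^N$. Finite $R$ will be used only to prove continuity in time.

\begin{lemma}[Sobolev inequalities]\label{lemP}
Let $N>2$. Then
\begin{equation}\label{product}
\|fg\|_t\lesssim\|f\|_t\|g\|_t.
\end{equation}
Let $\sA\in H^N$ be a real symmetric matrix field, let $f\in H^N$ be a real vector field (with $f\in H^{N+1}$ if $R=\infty$), and let $\partial\in\{\partial_X,\partial_Y\}$. Then, uniformly in $R$,
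\begin{equation}\label{transport}
\bigl|\bigl(\Theta_R(\sA\partial f),\Theta_Rf\bigr)_{L^2}\bigr|\lesssim\|\sA\|_{H^N}\|f\|_{H^N}^2.
\end{equation}
\end{lemma}

\begin{proof}
If the horizontal frequency of $p$ is nonzero, so is that of $q$ or of $p-q$. Hence
\[
\rho(t,p)\lesssim\rho(t,p-q)\rho(t,q)\bigl(\jb{p-q}^{-N}+\jb q^{-N}\bigr).
\]
As $\jb p^{-N}\in L^2(dp)$, the inequalities of Young and Cauchy--Schwarz give \eqref{product}.

By the symmetry of $\sA$, the inner product in \eqref{transport} equals
\[
\bigl([\Theta_R,\sA]\partial f,\Theta_Rf\bigr)_{L^2}-\tfrac12\bigl((\partial\sA)\Theta_Rf,\Theta_Rf\bigr)_{L^2}.
\]
For $N>2$, Cauchy--Schwarz gives $\|\jb p\widehat g\|_{L^1}\lesssim\|g\|_{H^N}$. In particular $\|\partial\sA\|_{L^\infty}\lesssim\|\sA\|_{H^N}$, which bounds the second term. By the mean value theorem,
\[
|\Theta_R(p)-\Theta_R(q)|\,|q|\le\bigl|\jb p^N-\jb q^N\bigr|\,|q|\lesssim\jb{p-q}^N\jb q+\jb{p-q}\jb q^N.
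\]
Young's inequality now yields $\|[\Theta_R,\sA]\partial f\|_{L^2}\lesssim\|\sA\|_{H^N}\|f\|_{H^N}$, which bounds the first.
\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Sheared coordinates and symmetric variables}
We keep the diffusion and the nonlinearity in this subsection, for use in Section \ref{sec4}. Let $U,B$ denote $\bu,\bb$ in the coordinates $(X,Y)$, and put
\[
W^i=\begin{pmatrix}U^i\\B^i\end{pmatrix},\qquad
\sA_i=\begin{pmatrix}U^i&-B^i\\-B^i&U^i\end{pmatrix}\quad(i=1,2),\qquad W=(W^1,W^2).
\]
A $2\times2$ matrix acts on $W$ by acting on each of $W^1$ and $W^2$. The right-hand sides of the first two equations in \eqref{main} are then collected in
\begin{equation}\label{F}
F(W)=(F^1,F^2)=-\sA_1\partial_XW-\sA_2\dL W,
\end{equation}
and incompressibility reads
\begin{equation}\label{div}
\partial_XW^1=-\dL W^2,\qquad\text{equivalently}\qquad\partial_X\sA_1=-\dL\sA_2.
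\end{equation}
Since $\tau\perp(k,\xi)$, a field $W\in L^2$ satisfies \eqref{div} if and only if, for almost every $p$,
\begin{equation}\label{amplitude}
\widehat{W^1}=\tau_1\zeta,\qquad\widehat{W^2}=\tau_2\zeta,\qquad\text{where }\zeta=\bigl(\tau\cdot\widehat U,\ \tau\cdot\widehat B\bigr)^{\rm T}\in\mathbb C^2.
\end{equation}
In particular, $|\widehat W|=|\zeta|$ and $W^2$ has no mode with $k=0$.

Take the Fourier transform of the two evolution equations and multiply by $\tau$. The pressure disappears. Using $\dot\tau\cdot\tau=0$ and $\tau_1\tau_2=-a$, we get
\begin{equation}\label{zeta}
\dot\zeta=(\sL-\xi^2\sD)\zeta+\tau\cdot\widehat F,\qquad\tau\cdot\widehat F:=\tau_1\widehat{F^1}+\tau_2\widehat{F^2}.
\end{equation}
Conversely, \eqref{amplitude} and \eqref{zeta} imply \eqref{main}, because the components along $(k,\xi)$ hold automatically. Indeed, \eqref{div} gives $\nabla_L\cdot\partial_tU=\partial_XU^2$ and $\nabla_L\cdot\partial_tB=\partial_XB^2$. The divergence of the first equation thus follows from the formula for $\nabla P$. The divergence of the second reduces to $\nabla_L\cdot(B\cdot\nabla_LU-U\cdot\nabla_LB)=0$, which holds for all divergence-free $U$ and $B$.

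\subsection{Growth and damping}
Let $k\ne0$, and let $V\in\mathbb C^2$ be the Fourier transform of $(\omega,j)^{\rm T}$ in the coordinates $(X,Y)$. Then
\[
V=ik\widehat{W^2}-i\xi\widehat{W^1}=ik\jb s\zeta.
\]
System \eqref{linear} reads $\dot V=(\sL-a\sI)V$. Since $\partial_t\jb s=-a\jb s$, this is the same as $\dot\zeta=\sL\zeta$. Applying \eqref{H} with $\theta=1-1/(2|\beta|)$, we find
\[
|\partial_t(\zeta^*\sH\zeta)|=|\zeta^*\dot\sH\zeta|\le\frac{2}{\theta(1+s^2)}\,\zeta^*\sH\zeta.
\]
As $\int_0^\infty(1+s^2)^{-1}dt\le\pi$, Gr\"onwall's inequality gives $|\zeta(t)|\approx|\zeta(0)|$. With $s_0=\eta/k$, it follows that
\[
|V(t)|\approx\frac{\jb s}{\jb{s_0}}|V(0)|,\qquad
|\widehat{W^1}(t)|\lesssim|V(0)|,\qquad
|\widehat{W^2}(t)|\lesssim\frac{|V(0)|}{\jb s\jb{s_0}}.
\]
Because $s=s_0-t$, Peetre's inequality gives
\begin{equation}\label{peetre}
\jb s\le\sqrt2\,\jb t\jb{s_0},\qquad\jb t\le\sqrt2\,\jb s\jb{s_0}.
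\end{equation}
At $t=0$ the symbol of $\partial_x^2(-\Delta)^{-1}$ is $-\jb{s_0}^{-2}$. Theorem \ref{thm1} now follows from Plancherel's theorem.\hfill$\square$

\section{The proof of Theorem \ref{thm2}}\label{sec4}

\subsection{A priori energy estimates}
We carry out the estimates on the Friedrichs approximation of \eqref{zeta},
\begin{equation}\label{approx}
\dot\zeta=(\sL-\xi^2\sD)\zeta+\mathbf 1_{|p|\le n}\,\tau\cdot\widehat{F(W)},\qquad\zeta(0)=\mathbf 1_{|p|\le n}\,\zeta_{\rm in},
\end{equation}
where $W$ is recovered from $\zeta$ by \eqref{amplitude}, and $\zeta_{\rm in}$ is the amplitude of the data. This is an ordinary differential equation in the space of $L^2$ functions supported in $|p|\le n$ with $\zeta(-p)=\overline{\zeta(p)}$. Its right side is continuous in $t$ and Lipschitz in $\zeta$ on bounded sets. It therefore has a $C^1$ solution, which continues for as long as its $L^2$ norm stays bounded. The field $W$ is real, lies in every Sobolev space and satisfies \eqref{div}. Define
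\[
E(t)=(\sS W,W)_t=\int\rho^2\,\zeta^*\sS\zeta\,dp,\qquad
\Dis(t)=\|W^2\|_t^2+\kappa\|\dL W\|_t^2.
\]

\begin{proposition}\label{prop}
Assume \eqref{beta}. Every solution of \eqref{approx} satisfies $E\approx\|W\|_t^2$ and
\begin{equation}\label{energy}
\dot E+c_0\Dis\le C_0\,\kappa^{-1/2}E^{1/2}\Dis,
\end{equation}
where $C_0$ depends only on $N,\theta,\lambda$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The linear terms.}
The equivalence $E\approx\|W\|_t^2$ follows from \eqref{S1}. By \eqref{amplitude},
\[
\Dis=\int\rho^2(\tau_2^2+\kappa\xi^2)|\zeta|^2\,dp.
\]
When we differentiate $E$, the terms quadratic in $\zeta$ are given by the matrix on the left of \eqref{S2}. The cutoff in \eqref{approx} equals $1$ on the support of $\zeta$. Hence
\begin{equation}\label{step1}
\dot E+c_0\Dis\le2(F(W),\sS W)_t.
\end{equation}

\medskip\noindent\textbf{Step 2. The nonlinear terms.}
Put $G=(G^1,G^2)=\sS W$ and $Q=(\sS-\sI)W^2$, so that $G^2=Q+W^2$. The two parts of \eqref{S1} give
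\begin{equation}\label{GQ}
\|G\|_t+\|Q\|_t\lesssim\|W\|_t,\qquad\|\dL G\|_t+\|\partial_XQ\|_t\lesssim\|\dL W\|_t.
\end{equation}
By \eqref{F},
\begin{align*}
-(F(W),G)_t&=(\sA_2\dL W,G)_t+(\sA_1\partial_XW^1,G^1)_t+(\sA_1\partial_XW^2,Q)_t+(\sA_1\partial_XW^2,W^2)_t\\
&=:\mathscr N_1+\mathscr N_2+\mathscr N_3+\mathscr N_4.
\end{align*}
In the two middle terms we use \eqref{div} and integrate by parts:
\begin{align*}
\mathscr N_2&=-(\sA_1\dL W^2,G^1)_t=\bigl((\dL\sA_1)W^2,G^1\bigr)_t+(\sA_1W^2,\dL G^1)_t,\\
\mathscr N_3&=-\bigl((\partial_X\sA_1)W^2,Q\bigr)_t-(\sA_1W^2,\partial_XQ)_t=\bigl((\dL\sA_2)W^2,Q\bigr)_t-(\sA_1W^2,\partial_XQ)_t.
\end{align*}
Up to sign, the entries of $\sA_i$ are those of $W^i$. So Cauchy--Schwarz, \eqref{product} and \eqref{GQ} yield
\[
|\mathscr N_1|+|\mathscr N_2|+|\mathscr N_3|\lesssim\|W\|_t\|W^2\|_t\|\dL W\|_t\le\kappa^{-1/2}\|W\|_t\Dis.
\]
Finally, $W^2$ has no mode with $k=0$, so \eqref{transport} and \eqref{norm} give
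\[
|\mathscr N_4|=e^{2\lambda ht}\bigl|\bigl(\Lambda^N(\sA_1\partial_XW^2),\Lambda^NW^2\bigr)_{L^2}\bigr|
\lesssim\|W\|_{H^N}\|W^2\|_t^2\le\|W\|_t\Dis.
\]
Since $\kappa\le1$, these two bounds and \eqref{step1} prove \eqref{energy}.
\end{proof}

\subsection{Proof of the nonlinear stability in Theorem \ref{thm2}}
Let $W_n$ be the solution of \eqref{approx}.

\medskip\noindent\textbf{Step 1. Uniform bounds.}
We have $E(0)\lesssim\varepsilon^2\le\varepsilon_0^2\kappa$. Choose $\varepsilon_0$ so that $C_0\kappa^{-1/2}E(0)^{1/2}\le c_0/4$. As long as $C_0\kappa^{-1/2}E^{1/2}\le c_0/2$, inequality \eqref{energy} gives $\dot E+\frac{c_0}2\Dis\le0$. Thus $E$ does not increase, and by continuity the smallness condition persists. Consequently $W_n$ is global and
\begin{equation}\label{uniform}
\sup_{t\ge0}\|W_n(t)\|_t^2+\kappa\int_0^\infty\|\dL W_n(t)\|_t^2\,dt\lesssim\varepsilon^2.
\end{equation}

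\medskip\noindent\textbf{Step 2. Existence, uniqueness and continuity.}
This step is the standard one for symmetric systems. Fix $T>0$, and let $C_T$ denote constants independent of $n$ and of $t\in[0,T]$. Let $W,\widetilde W\in H^N$ satisfy \eqref{div}. By symmetry and \eqref{div}, the operator $\widetilde\sA_1\partial_X+\widetilde\sA_2\dL$ is skew-symmetric in $L^2$. Therefore
\[
\bigl|(F(W)-F(\widetilde W),W-\widetilde W)_{L^2}\bigr|\lesssim\|\nabla_LW\|_{L^\infty}\|W-\widetilde W\|_{L^2}^2.
\]
By \eqref{uniform}, $\|\nabla_LW_n\|_{L^\infty}+\|F(W_n)\|_{H^1}\le C_T$. In particular, the cutoff changes the nonlinear term in \eqref{approx} by at most $C_T/n$ in $L^2$. Since $|\sL+\sL^*|\le1$ and $\sD\ge0$, we obtain for $n'\ge n$
\[
\frac d{dt}\|W_n-W_{n'}\|_{L^2}^2\le C_T\bigl(\|W_n-W_{n'}\|_{L^2}^2+n^{-2}\bigr).
\]
Hence $W_n$ converges in $C([0,T];L^2)$ and, by interpolation with \eqref{uniform}, in $C([0,T];H^2)$. Every term of \eqref{approx} then converges in $C([0,T];L^2)$. The limit $W$ solves \eqref{zeta}, and so \eqref{main}, and it satisfies \eqref{uniform} by Fatou's lemma. Any solution in $C([0,T];H^N)$ lies in $C^1([0,T];L^2)$ in the sheared coordinates, so the same difference estimate, without the term $n^{-2}$, proves uniqueness.

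For finite $R$, equation \eqref{zeta} and inequality \eqref{transport} give
\[
\Bigl|\frac d{dt}\|\Theta_RW\|_{L^2}^2\Bigr|\le\|W\|_{H^N}^2+2\|\dL W\|_{H^N}^2+C_T\|W\|_{H^N}^3.
\]
The right side is independent of $R$ and, by \eqref{uniform}, integrable on $[0,T]$. Integrating between two times and letting $R\to\infty$ shows that $\|W(t)\|_{H^N}$ is continuous. Being bounded in $H^N$ and continuous in $L^2$, the solution is also weakly continuous in $H^N$. Thus $W\in C([0,\infty);H^N)$. The shears $f\mapsto f(x-ty,y)$ form a strongly continuous group on $H^N$, so
\[
(\bu,\bb)\in C([0,\infty);H^N),\qquad\partial_y(\bu,\bb)\in L^2_{\rm loc}([0,\infty);H^N).
\]

\medskip\noindent\textbf{Step 3. Decay.}
By \eqref{norm}, the bound $\|W(t)\|_t\lesssim\varepsilon$ gives \eqref{bound}, \eqref{enhanced} and the estimate for $(u^1,b^1)_{\ne}$ in \eqref{damping}. For $k\ne0$, \eqref{amplitude} and \eqref{peetre} give
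\[
\jb t\,|\widehat{W^2}|=\frac{\jb t}{\jb s}|\widehat W|\le\sqrt2\,\jb p\,|\widehat W|.
\]
Hence $\jb t\|W^2\|_{L^2}\lesssim\|W_{\ne}\|_{H^1}\lesssim\varepsilon e^{-\lambda\kappa^{1/3}t}$, which is the remaining part of \eqref{damping}. Theorem \ref{thm2} is proved.\hfill$\square$

\end{document}
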